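\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[Global well-posedness for the nonlinear harmonic oscillator]{A short proof of probabilistic global well-posedness for the nonlinear harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poiret, Robert and Thomann proved that the defocusing cubic Schr\"odinger equation with harmonic potential is almost surely globally well-posed in $\Hs^s(\R^3)$ for $s>1/6$, with polynomial bounds on the energy. We derive this theorem from one Gronwall inequality for a modified energy. The proof uses neither the high-low iteration nor Strichartz estimates, it covers all $s\ge0$, and it treats dimension two at the same time. The only probabilistic input is a pointwise bound on the linear flow, which we obtain from the Mehler formula. The same bound gives a short proof of almost sure local well-posedness in $L^2(\R^d)$.
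\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Introduction}
Since the works of Bourgain \cite{Bo96} and Burq-Tzvetkov \cite{BT08}, random initial conditions have been used to solve dispersive equations below their critical regularity. We are concerned here with
\begin{equation}\label{SH}
i\partial_tu-Hu=\pm|u|^{p-1}u,\qquad u(0)=u_0,\qquad H=-\Delta+|x|^2,
\end{equation}
on $\R\times\R^d$, where $d\ge2$ and $p\geq3$ is an odd integer. Random data for Schr\"odinger equations with this potential were studied by Thomann \cite{Tho}, Burq-Thomann-Tzvetkov \cite{BTT} and Deng \cite{De}. Building on ideas of Burq-Lebeau \cite{BL}, Poiret-Robert-Thomann \cite{PRT} found a class of measures for which the linear flow gains almost $d/2$ derivatives in $L^\infty$. They deduced local well-posedness in $L^2$, and global well-posedness for the cubic equation in a supercritical range. Our aim is to give a simpler proof of the global theorem.

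We first recall the setting. Let $\Hs^s$ be the Sobolev space with norm $\|u\|_{\Hs^s}=\|H^{s/2}u\|_{L^2}$. For $k\ge0$, let $V_k$ be the eigenspace of $H$ for the eigenvalue $2k+d$; its dimension is comparable to $(1+k)^{d-1}$. Fix any orthonormal basis $(\varphi_n)$ of $L^2(\R^d)$ with $H\varphi_n=\lambda_n\varphi_n$, and put $I_k=\{n:\varphi_n\in V_k\}$. Let $(g_n)$ be independent, identically distributed real random variables on $(\Omega,\mathbb P)$ such that
\begin{equation}\label{expo}
\mathbb E\,\e^{\tau g_n}\le \e^{c_0\tau^2},\qquad \tau\in\R.
\end{equation}
Let $s\geq0$ and let $\gamma=\sum c_n\varphi_n\in\Hs^s$ satisfy, for some $C_0>0$,
\begin{equation}\label{condi}
|c_n|^2\le\frac{C_0}{\#I_k}\sum_{\ell\in I_k}|c_\ell|^2,\qquad n\in I_k,\quad k\ge0.
\end{equation}
We write $\mu_\gamma$ for the (completed) law on $\Hs^s$ of $\gamma^\omega=\sum g_n(\omega)c_n\varphi_n$, and $\M^s$ for the set of these measures.

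\subsection{Main results}
The critical index of \eqref{SH} is $s_c=\frac d2-\frac2{p-1}$. Solutions are always understood in the sense of the Duhamel formula.

\subsubsection{\bf Local existence}
The first statement is \cite[Theorem 1.1]{PRT}. It is not needed for the global result, and we include it because it follows quickly from the same linear estimate.

\begin{theo}\label{thm.loc}
Let $\mu=\mu_\gamma\in\M^0$ and $s_c<\sigma<d/2$, and put $\kappa=1-\frac{p-1}2(\frac d2-\sigma)\in(0,1)$. There is a set $\Sigma\subset L^2(\R^d)$ of full measure with the following properties.
\begin{enumerate}[(i)]
\item For each $u_0\in\Sigma$ there is $T>0$ such that \eqref{SH} has exactly one solution with
\[
u-\e^{-itH}u_0\in X_T:=\mathcal C([-T,T];\Hs^\sigma)\cap L^{p-1}([-T,T];L^\infty).
\]
\item Any given $T>0$ is admissible in (i) for all $u_0$ in a set $\Sigma_T\subset\Sigma$ with
\[
\mu(\Sigma_T)\ge1-C\exp\big(-c\,(T+T^\kappa)^{-\frac2{p-1}}\|\gamma\|_{L^2}^{-2}\big).
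\]
\end{enumerate}
\end{theo}

\subsubsection{\bf Global existence}
Now let $d\in\{2,3\}$, and consider the defocusing cubic equation
\begin{equation}\label{cubic}
i\partial_tu-Hu=|u|^2u,\qquad u(0)=u_0,
\end{equation}
whose energy is $E(u)=\|u\|_{\Hs^1}^2+\frac12\|u\|_{L^4}^4$. Here is the main result.

\begin{theo}\label{thm.glob}
Let $d=3$ and $0\le s<1$, or $d=2$ and $0<s<1$. Let $\mu=\mu_\gamma\in\M^s$ and put $\theta_s=\frac{4(1-s)}{2s+d-2}$. There is a set $\Sigma\subset\Hs^s$ of full measure with the following properties.
\begin{enumerate}[(i)]
\item For each $u_0\in\Sigma$, equation \eqref{cubic} has exactly one global solution of the form
\[
u(t)=\e^{-itH}u_0+w(t),\qquad w\in\mathcal C(\R;\Hs^1).
\]
\item The maps $\Phi(t):u_0\mapsto u(t)$ form a group, and $\Phi(t)(\Sigma)=\Sigma$ for all $t\in\R$.
\item For each $\eps>0$ there are $C,c,\delta>0$ and a random variable $M:\Sigma\to[1,\infty)$ such that
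\[
E(w(t))\le C(M+|t|)^{\theta_s+\eps}\quad(t\in\R),\qquad
\mu(M>K)\le C\e^{-cK^\delta/\|\gamma\|_{\Hs^s}^2}\quad(K\ge1).
\]
\end{enumerate}
\end{theo}

For $d=3$ and $s>1/6$ this is \cite[Theorem 1.5]{PRT}, and the range $0\le s\le1/6$ appears to be new. The case $d=2$ corresponds to \cite[Theorem 1.6]{PRT}. In (iii), values $K<1$ are covered by enlarging $C$. We do not revisit the scattering results of \cite{PRT}.

\begin{rema}
The three-dimensional theorem of \cite{PRT} asserts (iii) for some exponent $c_s$. That paper (we refer to its arXiv version) also displays the values
\[
c_s=\tfrac{2(1-s)}{6s-1}\ \ (d=3,\ s\le\tfrac12),\qquad
c_s=\tfrac{2(1-s)}{2s+1}\ \ (d=3,\ s\ge\tfrac12),\qquad
c_s=\tfrac{1-s}{s}\ \ (d=2),
\]
the last one within the statement of its Theorem 1.6. A factor $2$ seems to be missing from them. Indeed, \cite[Section 4]{PRT} bounds the energy by $N^{2(1-s)+}$ up to times $A\sim N^{3s-1/2}$, $N^{s+1/2}$ and $N^s$ respectively, which gives $E(w)\le CA^{2c_s+}$. So $c_s$ is the rate obtained there for $\|w\|_{\Hs^1}$. We have $\theta_s\le2c_s$ in all cases, with strict inequality when $d=3$ and $s<1/2$. We do not claim the rate $c_s$ for $E(w)$ itself, except when $d=3$ and $s\le3/10$, where $\theta_s\le c_s$.
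\end{rema}

The proof in \cite{PRT} follows the high-low method of Bourgain \cite{Bo98}, in the probabilistic form of Colliander-Oh \cite{CO}. On each of many short intervals one solves two coupled equations, estimates every term of the nonlinearity in Strichartz spaces, and bounds the jump of the energy. We replace all this with one observation. If $f$ is a linear solution, then $\|u-f\|_{\Hs^1}^2+\frac12\|u\|_{L^4}^4$ satisfies a \emph{linear} differential inequality whose coefficient is $\|(\nabla f,xf)\|_{L^\infty}$ (Lemma \ref{lem.energy}). This quantity controls the $L^4$ norm, in which the dispersive estimate alone gives uniqueness and convergence of approximate solutions.

These ideas have precedents. The use of Gronwall's lemma, a frequency cut-off chosen according to the time, and an invariant set of the form ``good data plus energy space'' come from the work of Burq-Tzvetkov on the wave equation \cite{BT14}. The modified energy was used by L\"uhrmann-Mendelson \cite{LM} for waves and by Oh-Okamoto-Pocovnicu \cite{OOP} for NLS on $\R^5$. The latter, which is closest to our Lemma \ref{lem.energy}, relies on bilinear estimates, because the Wiener randomisation gains no derivative. Bounds on derivatives of the random linear flow are combined with energy and Morawetz estimates by Killip-Murphy-Visan \cite{KMV} and Shen-Soffer-Wu \cite{SSW}. The $L^4$ argument goes back to Ginibre-Velo \cite{GV}. Our contribution is to notice that for the measures in $\M^s$ the energy inequality closes by itself, and to reduce the rest of the proof accordingly.

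\subsection{Notations and plan of the paper}
Constants $c,C>0$ may depend on the exponents and on $c_0,C_0$. We write $L^q_T=L^q(-T,T)$. The letters $N,L$ denote elements of $\{1,2,4,\dots\}$. We set $\Pi_N=\mathbf 1_{H\le N^2}$, so that $\Pi_1=0$, and $\Delta_N=\Pi_N-\Pi_{N/2}$ for $N\ge2$. The letter $D$ denotes an operator $x^\beta\partial^{\beta'}$, of order $|D|=|\beta|+|\beta'|$. Finally $\D u=(\nabla u,xu)$, so that $\|\D u\|_{L^2}=\|u\|_{\Hs^1}$.

We use the following classical facts. The operators $x_j\pm\partial_j$ map $V_k$ into $V_{k\mp1}$, with norm at most $\sqrt{2k+2}$ (see \cite{Tha}). For integers $m\ge0$ and reals $\sigma\ge0$ (see \cite{Tha,YZ}),
\begin{equation}\label{equiv}
\|u\|_{\Hs^m}\sim\sum_{|D|\le m}\|Du\|_{L^2},\qquad
\|u\|_{\Hs^\sigma}\sim\|u\|_{H^\sigma}+\|\langle x\rangle^\sigma u\|_{L^2}.
\end{equation}
Under \eqref{expo}, the Khinchin inequality \cite{BT08} reads
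\begin{equation}\label{khin}
\Big\|\sum g_na_n\Big\|_{L^q(\Omega)}\le C\sqrt q\,\Big(\sum|a_n|^2\Big)^{1/2},\qquad 2\le q<\infty.
\end{equation}

Section \ref{S2} contains the stochastic estimate. Theorem \ref{thm.loc} is proved in Section \ref{S3} and Theorem \ref{thm.glob} in Section \ref{S4}. These two sections are independent of each other, and no result of \cite{PRT} is used.

\section{A stochastic estimate for the linear flow}\label{S2}

Fix $s\ge0$. For $\alpha>0$, let $Y^\alpha$ be the space of those $h\in\Hs^s$ for which
\[
\|h\|_{Y^\alpha}=\|h\|_{\Hs^s}+\sum_{N\ge2}\ \sum_{|D|\le d}N^{\alpha-|D|}\,\|D\e^{-itH}\Delta_Nh\|_{L^\infty(\R\times\R^d)}
\]
is finite. This norm is preserved by the linear flow.

\begin{prop}\label{prop.sto}
Let $d\ge2$, $\mu=\mu_\gamma\in\M^s$ and $0<\alpha<s+d/2$. Then for all $K>0$
\[
\mu\big(\|h\|_{Y^\alpha}>K\big)\le C\e^{-cK^2/\|\gamma\|_{\Hs^s}^2}.
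\]
\end{prop}

As in \cite{PRT}, where the argument is attributed to Burq, we combine \eqref{khin} with a bound on the spectral function. We can afford a logarithmic loss, so the sharp estimate of Karadzhov used there is not needed.

\subsection{Deterministic estimates}
For $\operatorname{Re}z>0$, the Mehler formula \cite{Tha} gives the kernel of $\e^{-zH}$:
\[
G_z(x,y)=(2\pi\sinh2z)^{-d/2}\exp\Big(-\frac{\tanh z}4|x+y|^2-\frac{\coth z}4|x-y|^2\Big).
\]
Both $\tanh z$ and $\coth z$ have positive real part, and $|\sinh2(\tau+it)|^2=\sinh^22\tau+\sin^22t$. Hence
\begin{equation}\label{mehler}
|G_{\tau+it}(x,y)|\le(\tau+|\sin2t|)^{-d/2},\qquad\tau>0,\ t\in\R.
\end{equation}

\begin{lemm}\label{lem.spec}
Let $|D|=m$ and $\lambda=2k+d$. Then $\sum_{n\in I_k}|D\varphi_n(x)|^2\le C\lambda^{m+d/2-1}\log\lambda$ for all $x\in\R^d$.
\end{lemm}

\begin{proof}
Put $e_k(x)=\sum_{n\in I_k}|\varphi_n(x)|^2$, so that $G_z(x,x)=\sum_k\e^{-z(2k+d)}e_k(x)$. We recover $e_k$ as a Fourier coefficient in time, a classical device (see e.g.\ \cite{JLR}). By \eqref{mehler} with $\tau=1/\lambda$,
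\[
e_k(x)=\frac{\e}{\pi}\int_0^\pi\e^{it\lambda}G_{1/\lambda+it}(x,x)\,dt
\le C\lambda^{d/2-1}\int_0^\pi\frac{dt}{\lambda^{-1}+|\sin2t|}\le C\lambda^{d/2-1}\log\lambda.
\]
In general, the sum to be estimated is the supremum of $|D\varphi(x)|^2$ over unit vectors $\varphi\in V_k$. For such $\varphi$, the function $D\varphi$ lies in $\bigoplus_{|\ell-k|\le m}V_\ell$ and has $L^2$ norm at most $C\lambda^{m/2}$. By Cauchy-Schwarz, $|D\varphi(x)|^2\le C\lambda^m\sum_{|\ell-k|\le m}e_\ell(x)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.sto}}
Write $\|\gamma\|=\|\gamma\|_{\Hs^s}$ and let $q\ge2$. The constants below do not depend on $q$. By \eqref{khin} and Minkowski, $\|\gamma^\omega\|_{L^q(\Omega;\Hs^s)}\le C\sqrt q\,\|\gamma\|$. Fix $N\ge2$ and $D$ of order $m\le d$, and set
\[
F=D\e^{-itH}\Delta_N\gamma^\omega,\qquad \rho(x)^2=\sum_{N^2/4<\lambda_n\le N^2}|c_n|^2|D\varphi_n(x)|^2.
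\]
We have $\|\rho\|_{L^2}\le CN^{m-s}\|\gamma\|$. By \eqref{condi} and Lemma \ref{lem.spec}, $\|\rho\|_{L^\infty}\le CN^{m-s-d/2}\sqrt{\log N}\,\|\gamma\|$. Applying \eqref{khin} at each point $(t,x)$, we get
\begin{equation}\label{Lq}
\|F\|_{L^q(\Omega\times[0,\pi]\times\R^d)}\le C\sqrt q\,\|\rho\|_{L^q}\le C\sqrt{q\log N}\,N^{m-s-d/2+d/q}\|\gamma\|.
\end{equation}
The function $|F|$ is $\pi$-periodic in $t$. Averaging it over balls of radius $r\le1$ in $\R^{1+d}$ gives
\[
\|F\|_{L^\infty}\le Cr^{-(d+1)/q}\|F\|_{L^q([0,\pi]\times\R^d)}+r\|\nabla_{t,x}F\|_{L^\infty}.
\]
Since $\Hs^d\subset L^\infty$, we have the crude bound $\|\nabla_{t,x}F\|_{L^\infty}\le CN^{m+2+d-s}\|\gamma^\omega\|_{\Hs^s}$. Take $r=N^{-2d-2}$ and $b=d+2(d+1)^2$. Then \eqref{Lq} yields
\[
\big\|\,\|F\|_{L^\infty}\big\|_{L^q(\Omega)}\le C\sqrt{q\log N}\,N^{m-s-d/2+b/q}\|\gamma\|.
\]
Fix $q_0\ge2$ with $b/q_0<s+d/2-\alpha$. Summing over $N$ and $D$, we find $\|\gamma^\omega\|_{L^q(\Omega;Y^\alpha)}\le C_1\sqrt q\,\|\gamma\|$ for all $q\ge q_0$. Now let $q=(K/(\e C_1\|\gamma\|))^2$. If $q\ge q_0$, Markov's inequality bounds the probability in the statement by $\e^{-q}$. Otherwise it is at most $1\le\e^{q_0}\e^{-q}$. \qed

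\section{Application to the local theory}\label{S3}

In this section $s=0$. We fix $\alpha\in(\sigma,d/2)$ and write $\eta=T+T^\kappa$. The point is that the linear solution acts as a pointwise multiplier on $\Hs^\sigma$.

\begin{lemm}\label{lem.mult}
Let $\|u_0\|_{Y^\alpha}\le K$ and $f=\e^{-itH}u_0$. For every $t$ and every $v\in\Hs^\sigma$,
\[
\|fv\|_{\Hs^\sigma}+\|\bar fv\|_{\Hs^\sigma}\le CK\|v\|_{\Hs^\sigma},\qquad\|f^2\|_{\Hs^\sigma}\le CK^2.
\]
\end{lemm}

\begin{proof}
Put $f_N=\Delta_Nf$. By \eqref{equiv} and the Leibniz rule,
\[
\|f_Nv\|_{L^2}\le KN^{-\alpha}\|v\|_{L^2},\qquad\|f_Nv\|_{\Hs^d}\le CKN^{-\alpha}\sum_{j=0}^dN^j\|v\|_{\Hs^{d-j}}.
\]
By interpolation, multiplication by $f_N$ has norm at most $CKN^{\sigma-\alpha}$ on $\Hs^\sigma$, and this is summable. Conjugation is an isometry of $\Hs^\sigma$, so the first bound follows. Next, $f^2=\sum_Nf_N(\Pi_Nf+\Pi_{N/2}f)$ and $\|\Pi_Nf\|_{\Hs^j}\le KN^j$. The $N$-th term is thus bounded by $CK^2N^{-\alpha}$ in $L^2$ and by $CK^2N^{d-\alpha}$ in $\Hs^d$, hence by $CK^2N^{\sigma-\alpha}$ in $\Hs^\sigma$.
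\end{proof}

\begin{lemm}\label{lem.TT}
For all $T>0$ and $h\in\Hs^\sigma$ we have $\|\e^{-itH}h\|_{L^{p-1}_TL^\infty}\le C\eta^{1/(p-1)}\|h\|_{\Hs^\sigma}$.
\end{lemm}

\begin{proof}
Write $\e^{-itH}H^{-\sigma}=\Gamma(\sigma)^{-1}\int_0^\infty\tau^{\sigma-1}\e^{-(\tau+it)H}d\tau$. Since $0<\sigma<d/2$, \eqref{mehler} shows that this operator maps $L^1$ to $L^\infty$ with norm at most $C|\sin2t|^{\sigma-d/2}$. By the $TT^*$ argument and Young's inequality, the squared norm of $\e^{-itH}H^{-\sigma/2}:L^2\to L_T^{p-1}L^\infty$ is at most
\[
C\big\||\sin2t|^{\sigma-d/2}\big\|_{L^{(p-1)/2}_{2T}}=C\Big(\int_{-2T}^{2T}|\sin2t|^{\kappa-1}dt\Big)^{\frac2{p-1}}\le C\eta^{\frac2{p-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.loc}]
Give $X_T$ the norm $\|v\|=\|v\|_{L_T^\infty\Hs^\sigma}+\eta^{-1/(p-1)}\|v\|_{L_T^{p-1}L^\infty}$. By Lemma \ref{lem.TT} and Minkowski, the Duhamel operator maps $L^1_T\Hs^\sigma$ to $X_T$ with norm at most $C$. The classical inequality
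\[
\|v_1v_2\|_{H^\sigma}\le C\big(\|v_1\|_{L^\infty}\|v_2\|_{H^\sigma}+\|v_1\|_{H^\sigma}\|v_2\|_{L^\infty}\big)
\]
(see \cite[Appendix A]{Tao}) also holds in $\Hs^\sigma$, by \eqref{equiv}. With H\"older in time it gives
\[
\|v_1\cdots v_j\|_{L^1_T\Hs^\sigma}\le C\eta\,\|v_1\|\cdots\|v_j\|,\qquad 1\le j\le p.
\]
Let $u_0$, $K$, $f$ be as in Lemma \ref{lem.mult}, and let
\[
\Psi(v)=\mp i\int_0^t\e^{-i(t-\tau)H}\big(|f+v|^{p-1}(f+v)\big)(\tau)\,d\tau.
\]
Expand the nonlinearity. Each factor $f$ or $\bar f$ costs $CK$, and the only term without $v$ contains $f^2$. Therefore
\[
\|\Psi(0)\|\le C\eta K^p,\qquad\|\Psi(v)-\Psi(\tilde v)\|\le C\eta\big(K+\|v\|+\|\tilde v\|\big)^{p-1}\|v-\tilde v\|.
\]
For $K=c\,\eta^{-1/(p-1)}$ with $c$ small, $\Psi$ is a contraction of the ball of radius $K$. For arbitrary fixed $K,v,\tilde v$, the Lipschitz constant above tends to $0$ with $T$. This gives uniqueness in all of $X_T$ near $t=0$, and then everywhere by translation in time. We take $\Sigma=Y^\alpha$ and $\Sigma_T=\{\|u_0\|_{Y^\alpha}\le c\,\eta^{-1/(p-1)}\}$, and conclude by Proposition \ref{prop.sto}.
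\end{proof}

\section{Global well-posedness for the cubic equation}\label{S4}

Here $d\in\{2,3\}$, so that $\Hs^1\subset L^4$ and $L^{4/3}\subset\Hs^{-1}$. For $u\in\mathcal C([-T,T];L^4)$, the Duhamel integral of $|u|^2u$ is therefore defined in $\Hs^{-1}$. We use the classical theory in the energy space (\cite{Oh}, \cite[Chapter 9]{Caz}): for $u_0\in\Hs^1$, equation \eqref{cubic} has a solution $u\in\mathcal C(\R;\Hs^1)\cap\mathcal C^1(\R;\Hs^{-1})$, along which $\|u\|_{L^2}$ and $E(u)$ are constant.

\subsection{Two deterministic estimates}
The first lemma is the key to the proof.

\begin{lemm}\label{lem.energy}
Let $u$ be such a finite energy solution, with $\|u_0\|_{L^2}\le R$. Let $f=\e^{-itH}f_0$, where $f_0$ is a finite sum of eigenfunctions, and assume that $|\D f|\le a$ on $\R\times\R^d$. Then
\[
\E(t)=\|u(t)-f(t)\|_{\Hs^1}^2+\tfrac12\|u(t)\|_{L^4}^4+aR^2
\]
satisfies $\E(t)\le\e^{6a|t|}\E(0)$ for all $t\in\R$.
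\end{lemm}

\begin{proof}
We have $\E=E(u)+\|f\|_{\Hs^1}^2+aR^2-2\operatorname{Re}\langle u,Hf\rangle$, and only the last term depends on $t$. When we differentiate it, the linear contributions cancel, and
\[
\E'=-2\operatorname{Im}\langle|u|^2u,Hf\rangle=-2\operatorname{Im}\int\D(|u|^2u)\cdot\overline{\D f}\,dx.
\]
Pointwise, $|\D(|u|^2u)|\le3|u|^2|\D u|\le3|u|^2\big(|\D(u-f)|+a\big)$. By Cauchy-Schwarz and the conservation of mass,
\[
|\E'|\le6a\big(\|u\|_{L^4}^2\|u-f\|_{\Hs^1}+a\|u\|_{L^2}^2\big)\le6a\,\E.\qedhere
\]
\end{proof}

\begin{lemm}\label{lem.stab}
Let $u,\tilde u\in\mathcal C([-T,T];L^4)$ solve \eqref{cubic} with data $u_0,\tilde u_0$, and assume that both are bounded by $B$ in this space. Then
\[
\|u-\tilde u\|_{L^\infty_TL^4}\le C(B,T)\,\|\e^{-itH}(u_0-\tilde u_0)\|_{L^\infty_TL^4}.
\]
\end{lemm}

\begin{proof}
Letting $\tau\to0$ in \eqref{mehler} and interpolating with $L^2$, we get $\|\e^{-itH}\|_{L^{4/3}\to L^4}\le|\sin2t|^{-d/4}$, which is locally integrable. Put $y(t)=\|u(t)-\tilde u(t)\|_{L^4}$. By the Duhamel formula and H\"older,
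\[
y(t)\le\|\e^{-itH}(u_0-\tilde u_0)\|_{L^4}+3B^2\Big|\int_0^t|\sin2(t-\tau)|^{-d/4}y(\tau)\,d\tau\Big|.
\]
Choose $\Lambda$ so large that $3B^2\int_0^T\e^{-\Lambda\tau}|\sin2\tau|^{-d/4}d\tau\le\frac12$. After multiplying by $\e^{-\Lambda|t|}$ and taking the supremum over $|t|\le T$, the integral term is absorbed by the left-hand side.
\end{proof}

\subsection{Proof of Theorem \ref{thm.glob}}
Our assumptions ensure that $s+d/2>1$. Define
\[
Y=\bigcap_{1<\alpha<s+d/2}Y^\alpha,\qquad\Sigma=\Hs^1+Y\subset\Hs^s.
\]
The spaces $Y^\alpha$ decrease with $\alpha$, so $\mu(\Sigma)=\mu(Y)=1$ by Proposition \ref{prop.sto}. Fix $\alpha\in(1,s+d/2)$ and $u_0=v+h$, with $v\in\Hs^1$ and $h\in Y$. Set
\[
R=\max\big(1,\|v\|_{\Hs^1}+\|h\|_{Y^\alpha}\big),\qquad a_N=RN^{1-\alpha}.
\]
By the definition of $Y^\alpha$,
\begin{equation}\label{high}
|\D\e^{-itH}(\Pi_L-\Pi_N)h|\le a_N\qquad\text{for }L\ge N.
\end{equation}
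Moreover $\e^{-itH}\Pi_Lh\to\e^{-itH}h$ in $L^2\cap L^\infty$, uniformly in $t$, with norms at most $R$ in both spaces. Hence
\begin{equation}\label{L4}
\e^{-itH}(v+\Pi_Lh)\longrightarrow\e^{-itH}u_0\ \text{ in }L^4\text{ uniformly in }t,\qquad\|\e^{-itH}(v+\Pi_Lh)\|_{L^4}\le CR.
\end{equation}
In particular $\e^{-itH}u_0\in\mathcal C(\R;L^4)$, and the uniqueness in (i) follows from Lemma \ref{lem.stab}.

\medskip\noindent{\bf Existence.}
Let $u^L$ be the finite energy solution with data $v+\Pi_Lh$. By \eqref{high}, Lemma \ref{lem.energy} applies to $u^L$ with $f_0=(\Pi_L-\Pi_N)h$ and $a=a_N$, for any $N\le L$. Note that $u^L(0)-f_0=v+\Pi_Nh$ does not depend on $L$.

Taking $N=1$, we see that $(u^L)$ is bounded in $L^\infty_TL^4$ for every $T$. By Lemma \ref{lem.stab} and \eqref{L4}, it converges in $\mathcal C([-T,T];L^4)$ for every $T$. The limit $u$ solves \eqref{cubic}, since the nonlinear terms converge in $\mathcal C([-T,T];L^{4/3})$. Put
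\[
w_N(t)=u(t)-\e^{-itH}(h-\Pi_Nh),\qquad\E_N(t)=\|w_N(t)\|_{\Hs^1}^2+\tfrac12\|u(t)\|_{L^4}^4+a_NR^2.
\]
Let $L\to\infty$ in Lemma \ref{lem.energy}, with $N$ fixed. By weak lower semicontinuity of the $\Hs^1$ norm,
\begin{equation}\label{main}
\E_N(t)\le\e^{6a_N|t|}\E_N(0)\qquad\text{for all }N\text{ and all }t\in\R.
\end{equation}

\medskip\noindent{\bf Continuity and the flow.}
By \eqref{main}, $u(t)=w_1(t)+\e^{-itH}h$ belongs to $\Sigma$ for all $t$. Uniqueness in $\mathcal C(\R;L^4)$ then gives $\Phi(t)\Phi(t')=\Phi(t+t')$ on $\Sigma$, and (ii) follows.

The function $w_1$ is continuous in $L^4$ and locally bounded in $\Hs^1$, hence weakly continuous in $\Hs^1$. Since $u$ is continuous in $L^4$, \eqref{main} gives $\limsup_{t\to0}\|w_1(t)\|_{\Hs^1}\le\|w_1(0)\|_{\Hs^1}$. Thus $w_1$ is strongly continuous at $t=0$. The same argument, applied to the initial condition $w_1(t_0)+\e^{-it_0H}h$, gives continuity at any $t_0$. As $w=w_1-\e^{-itH}v$, this completes the proof of (i).

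\medskip\noindent{\bf Growth of the energy.}
We have $\|w_N(0)\|_{\Hs^1}=\|v+\Pi_Nh\|_{\Hs^1}\le RN^{1-s}$, so that $\E_N(0)\le CR^4N^{2(1-s)}$. Given $t$, take the least $N$ with $N^{\alpha-1}\ge R(1+|t|)$. Then $a_N|t|\le1$, and \eqref{main} gives $\E_N(t)\le\e^6\E_N(0)$. We estimate the $\Hs^1$ norm of $w$ by writing $w(t)=w_N(t)-\e^{-itH}w_N(0)$, and its $L^4$ norm by $\|u(t)\|_{L^4}+CR$. This yields
\[
E(w(t))\le CR^4N^{2(1-s)}\le CR^{4+\theta}(1+|t|)^\theta,\qquad\theta=\frac{2(1-s)}{\alpha-1}.
\]
Given $\eps>0$, choose $\alpha$ so close to $s+d/2$ that $\theta\le\theta_s+\eps/2$, and put $M=R^{2(4+\theta)/\eps}\ge1$. Then
\[
E(w(t))\le CM^{\eps/2}(1+|t|)^{\theta_s+\eps/2}\le C(M+|t|)^{\theta_s+\eps}.
\]
To define $M$ on $\Sigma$, we use the decomposition $v=0$ when $u_0\in Y$, and any decomposition on the null set $\Sigma\setminus Y$. For $K\ge1$, Proposition \ref{prop.sto} then gives
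\[
\mu(M>K)=\mu\big(\|u_0\|_{Y^\alpha}>K^{\delta/2}\big)\le C\e^{-cK^\delta/\|\gamma\|_{\Hs^s}^2},\qquad\delta=\frac\eps{4+\theta}.
\]
This proves (iii). \qed

\begin{thebibliography}{99}
\bibitem{Bo96} J. Bourgain, Invariant measures for the 2D-defocusing nonlinear Schr\"odinger equation, \emph{Comm. Math. Phys.} 176 (1996).
\bibitem{Bo98} J. Bourgain, Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity, \emph{Int. Math. Res. Not.} (1998).
\bibitem{BL} N. Burq and G. Lebeau, Injections de Sobolev probabilistes et applications, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013).
\bibitem{BTT} N. Burq, L. Thomann and N. Tzvetkov, Long time dynamics for the one dimensional non linear Schr\"odinger equation, \emph{Ann. Inst. Fourier} 63 (2013).
\bibitem{BT08} N. Burq and N. Tzvetkov, Random data Cauchy theory for supercritical wave equations I: local theory, \emph{Invent. Math.} 173 (2008).
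\bibitem{BT14} N. Burq and N. Tzvetkov, Probabilistic well-posedness for the cubic wave equation, \emph{J. Eur. Math. Soc.} 16 (2014).
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.
\bibitem{CO} J. Colliander and T. Oh, Almost sure well-posedness of the cubic nonlinear Schr\"odinger equation below $L^2(\mathbb T)$, \emph{Duke Math. J.} 161 (2012).
\bibitem{De} Y. Deng, Two-dimensional nonlinear Schr\"odinger equation with random radial data, \emph{Anal. PDE} 5 (2012).
\bibitem{GV} J. Ginibre and G. Velo, On a class of nonlinear Schr\"odinger equations I, \emph{J. Funct. Anal.} 32 (1979).
\bibitem{JLR} E. Jeong, S. Lee and J. Ryu, Bounds on the Hermite spectral projection operator, arXiv:2210.03385.
\bibitem{KMV} R. Killip, J. Murphy and M. Visan, Almost sure scattering for the energy-critical NLS with radial data below $H^1(\R^4)$, arXiv:1707.09051.
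\bibitem{LM} J. L\"uhrmann and D. Mendelson, On the almost sure global well-posedness of energy sub-critical nonlinear wave equations on $\R^3$, arXiv:1506.01250.
\bibitem{OOP} T. Oh, M. Okamoto and O. Pocovnicu, On the probabilistic well-posedness of the nonlinear Schr\"odinger equations with non-algebraic nonlinearities, arXiv:1708.01568.
\bibitem{Oh} Y.-G. Oh, Cauchy problem and Ehrenfest's law of nonlinear Schr\"odinger equations with potentials, \emph{J. Differential Equations} 81 (1989).
\bibitem{PRT} A. Poiret, D. Robert and L. Thomann, Probabilistic global well-posedness for the supercritical nonlinear harmonic oscillator, \emph{Anal. PDE} 7 (2014), 997--1026; arXiv:1309.0795.
\bibitem{SSW} J. Shen, A. Soffer and Y. Wu, Almost sure scattering for the nonradial energy-critical NLS with arbitrary regularity in 3D and 4D cases, arXiv:2111.11935.
\bibitem{Tao} T. Tao, \emph{Nonlinear dispersive equations: local and global analysis}, CBMS 106, Amer. Math. Soc., 2006.
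\bibitem{Tha} S. Thangavelu, \emph{Lectures on Hermite and Laguerre expansions}, Princeton University Press, 1993.
\bibitem{Tho} L. Thomann, Random data Cauchy problem for supercritical Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).
\bibitem{YZ} K. Yajima and G. Zhang, Local smoothing property and Strichartz inequality for Schr\"odinger equations with potentials superquadratic at infinity, \emph{J. Differential Equations} 202 (2004).
\end{thebibliography}

\end{document}
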